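\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\level}{\mathcal{L}}
\newcommand{\colle}{\,\sharp\,}
\newcommand{\deri}{\mathsf{D}}
\newcommand{\pro}{\mathsf{P}}
\newcommand{\inj}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Derived equivalences and Coxeter polynomials\\
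of dexter intervals and Hochschild lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article settles two conjectures on the representation theory of the
dexter order, a partial order on Dyck paths due to Chapoton \cite{Cha20}.

Both came from computations of Coxeter polynomials. The first concerns the
intervals $J(w)$, indexed by Dyck paths, into which every principal lower
ideal of the dexter order factors. A path $w$ splits into blocks, and each
block splits into smaller Dyck paths, which we call the pieces of $w$.
Conjecture 8.1 of \cite{Cha20} says that, for paths of a given size, the
derived category of $J(w)$ depends only on the unordered collection of
pieces.

The second concerns the Hochschild lattices $F_n$. It was observed in
\cite{Cha20}, and conjectured in Chapoton's appendix to \cite{Com21}, that
their Coxeter polynomials are products of cyclotomic polynomials. Pilaud and
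Poliakova \cite{PP23} extended this prediction to their word lattices
$W(m,n)$, where $W(1,n)\simeq F_n$. M\"uhle \cite{Muh23} proved their
lattice-theoretic predictions, but to our knowledge the one on Coxeter
polynomials has remained open. For the Tamari and Cambrian lattices, the same
property is explained by the derived category being fractionally Calabi--Yau
\cite{Rog21,Kle26}; see \cite{Cha23} for the general picture. We will see that
this explanation fails for the Hochschild lattices.

The two problems have a common structure. In both, an element of the poset is
an element of a product together with marked points on a line, and the former
decides which positions are available for the latter. The derived category
sees this line as a circle, and the Coxeter transformation makes the marked
points run around it.

\smallskip

Here is the plan. Section 1 gives this description of $J(w)$, $F_n$ and
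$W(m,n)$, using a product of order-preserving maps.

Section 2 proves the first main result (Theorem \ref{cyclic}): \emph{over any
field, the derived category of $J(w)$ depends only on the number of blocks of
$w$ and on the cyclically ordered sequence of its pieces.} The tool is an
exchange theorem for arbitrary posets, which contains two theorems of Ladkani,
on flip-flops and on ordinal sums.

Section 3 expresses the Coxeter polynomials of all these posets by means of
non-colliding particles on a circle.

Section 4 proves the second main result (Theorem \ref{sharp}): \emph{the
cyclic order cannot be forgotten, so that Conjecture 8.1 is false as stated.}
One counterexample is a pair of lattices with $324$ elements. For suitable
pieces, Coxeter polynomials even recover the whole cyclic order up to
reversal.

Section 5 proves the third main result (Theorem \ref{words}): \emph{the
Coxeter polynomial of $W(m,n)$ is an explicit product of cyclotomic
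polynomials, for all $m$ and $n$.} For the Hochschild lattices, the formula is
a product over binary necklaces.

Section 6 shows that $F_n$ is not fractionally Calabi--Yau for $n\geq7$, and
says what is left open. Section 7 is an appendix with the standard facts and
notations on modules over posets. No proof relies on a computer calculation.

\section{Intervals and marked contacts}

All posets are finite. We write $[\ell]$ for the chain $\{1<\dots<\ell\}$. A
statement between brackets stands for $1$ if it is true and $0$ otherwise.

\subsection{The dexter order}

Dyck paths of size $n$ are written as words with $n$ up steps $1$ and $n$ down
steps $0$. An integer $c\in\{0,\dots,n\}$ is a \emph{contact} if the height
after $2c$ steps is zero. Cutting at the contacts gives the \emph{blocks}. A
block can be written uniquely as
\[
\level(v_1,\dots,v_k)=1v_1\,1v_2\cdots1v_k\,1\,0^{k+1}
\]
with $k\geq0$ and possibly empty Dyck paths $v_i$. The \emph{pieces} of $w$
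are the paths $v_i$ of all its blocks, listed from left to right.

A \emph{subpath} is a factor going from a letter $1$ to the matching $0$. It
is \emph{movable} if it is preceded by $0$ and not followed by $0$. The cover
relations $u\to\hat u$ of the dexter order slide a movable subpath to the left
over some of the consecutive letters $0$ before it. Such a move creates no
contact. It destroys a contact only when the subpath is a block, namely the
contact where this block starts.

Let $I(w)$ be the set of paths below $w$, and let $J(w)=I(1w100)$. The
Hochschild lattice $F_n$ is the interval from $1100(10)^n$ to
$1\,1^n0^n\,100$.

For non-empty $u$ and $v$, the path $u\colle v$ is obtained by replacing the
last factor $10$ of $u$ by the first block of $v$, and appending the other
blocks of $v$. We use three facts from \cite[\S\S2--5]{Cha20}.
\begin{enumerate}[label=(C\arabic*)]
\item The product $\sharp$ is associative with unit $10$. One has
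$uv=u\colle1010\colle v$ and
$\level(v_1,\dots,v_k)=(1v_1100)\colle\cdots\colle(1v_k100)$.
\item The product $\sharp$ is an isomorphism $I(u)\times I(v)\to I(u\colle v)$.
\item The paths of size $n+2$ of the form $v10$ or $1u100$, with $u$ and $v$
Dyck paths, form a lower ideal.
\end{enumerate}

Let $C(u)$ be the set of contacts of $u$ together with $-1$. The next
statement makes precise the chain decomposition of \cite[\S5]{Cha20}.

\begin{proposition}\label{marked}
The poset $J(w)$ is isomorphic to the set of pairs $(u,c)$ with $u\leq w$ and
$c\in C(u)$, ordered componentwise.
\end{proposition}
\begin{proof}
Let $n$ be the size of $w$, and let $u$ be any path of size $n$. Send $(u,n)$
to $1u100$. For $c<n$, let $c^+$ be the next element of $C(u)$, cut $u=u'u''$
at $c^+$, and send $(u,c)$ to $1u'0u''10$. This is a bijection onto the ideal
of (C3). We claim that the cover relations inside this ideal are
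\begin{equation}\label{covers}
(u,c)\to(u,c^+),\qquad
(u,c)\to(\hat u,c)\quad\text{for $u\to\hat u$ and $c\in C(\hat u)$.}
\end{equation}

The movable subpaths of $1u100$ are those of $u$, which settles $c=n$. In
$1u'0u''10$, the first block is not movable, and the other subpaths behave as
follows.
\begin{itemize}
\item The last block of $u'$ is not movable. Its moves in $u$ are exactly
those that destroy $c$.
\item Sliding the first block of $u''$ by one step gives $(u,c^+)$. Sliding it
by $i+1$ steps gives $(\hat u,c)$, where $\hat u$ is obtained by sliding it by
$i\geq1$ steps in $u$.
\item Every other subpath of $u$ has the same moves as in $u$, and they do not
change $c$.
\item Sliding the final $10$ leaves the ideal, unless $u''$ is empty and the
slide has one step. The result is then $(u,c^+)$.
\end{itemize}
This proves the claim. The relations \eqref{covers} increase both components
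weakly. Conversely, let $u\leq v$ and $c\leq d$, with $c\in C(u)$ and
$d\in C(v)$. Then $d$ belongs to $C(z)$ for all $z\leq v$. One can therefore
go by \eqref{covers} from $(u,c)$ to $(u,d)$, and then to $(v,d)$.
\end{proof}

\subsection{A product of maps}

Let $f:A'\to A$ and $g:B'\to B$ be order-preserving maps. Define
\[
f*g:(A'\times B)\sqcup(A\times B')\longrightarrow A\times B
\]
as $f\times\mathrm{id}$ on the first part and $\mathrm{id}\times g$ on the
second. Both parts keep their product orders. The only other relations are
\[
(a',b)<(a,b')\quad\text{when $f(a')\leq a$ and $b\leq g(b')$.}
\]
This product is associative: a product of several maps has one part for each
factor, and an element of an earlier part is below an element of a later part
exactly when this holds for their images. Let $|f|$ denote the source of $f$.
Let $\one$ be the identity map of a point. It is not the unit for $*$, which
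is the map from the empty poset to a point.

For lower ideals $P_1,\dots,P_\ell$ of a poset $P$ and $m\geq1$, let
\[
P\langle P_1,\dots,P_\ell\rangle_m=
\{(u,c)\in P\times[\ell]^m\mid c_1\leq\dots\leq c_m,\
u\in P_{c_i}\text{ for all }i\},
\]
ordered componentwise. For $m=1$, consider its projection to $P$. The product
of the projections attached to lists $(P_i)$ in $P$ and $(Q_j)$ in $Q$ is the
projection attached to the list of all $P_i\times Q$ followed by all
$P\times Q_j$.

For $w$ of size $n\geq1$, let $f_w$ be this projection for $P=I(w)$ and the
ideals $P_j=\{u\mid j\in C(u)\}$, $1\leq j\leq n-1$. Put $g_v=f_{1v100}$.

\begin{proposition}\label{product}
If $w$ has blocks $B_1,\dots,B_p$ with $p\geq1$, then
\[
J(w)\simeq|\one*\one*f_{B_1}*\one*f_{B_2}*\one*\cdots*f_{B_p}*\one|.
\]
For a block $B=\level(v_1,\dots,v_k)$, one has
$f_B\simeq g_{v_1}*\cdots*g_{v_k}$.
\end{proposition}
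\begin{proof}
The positions $-1$, $0$ and $n$ are in every $C(u)$. Proposition \ref{marked}
therefore gives $J(w)\simeq|\one*\one*f_w*\one|$. The inner contacts of
$u\colle v$ are those of $u$, followed by those of $v$ shifted by the size of
$u$ minus one. With (C2), this gives $f_{u\colle v}\simeq f_u*f_v$. As
$f_{1010}=\one$, one concludes by (C1).
\end{proof}

\begin{lemma}\label{zigzag}
For $v=(10)^{q-3}$ with $q\geq3$, the map $g_v$ is attached to the list
$[1],[2],\dots,[q-2]$ of ideals in the chain $[q-1]$.
\end{lemma}
\begin{proof}
By Proposition \ref{marked}, $J(v)$ is a chain whose $e$-th element is
$1(10)^{e-1}0(10)^{q-1-e}$. This path has the inner contact $j$ if and only if
$e\leq j$.
\end{proof}

\subsection{Word lattices}

Let $m,n\geq1$. The lattice $W(m,n)$ of \cite{PP23} consists of the words
$z_1\cdots z_n$ on $\{0,\dots,m+1\}$ in which $z_1\neq m+1$ and the letters
other than $m+1$ decrease weakly. The order is componentwise.

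\begin{proposition}\label{wordmodel}
Let $P=[2]^{n-1}$, with coordinates $u_2,\dots,u_n$, and let $P_i$ be the
ideal where $u_i=1$. Then
$W(m,n)\simeq P\langle P,P_2,\dots,P_n,P\rangle_m$. For $m=1$, this poset is
isomorphic to $F_n$.
\end{proposition}
\begin{proof}
Given a word $z$, put $u_i=2$ exactly when $z_i=m+1$. Let $c_s$ be the first
position $i$ with $z_i\leq m-s$, or $n+1$ if there is none. Conversely, put
$z_i=m+1$ if $u_i=2$, and otherwise let $z_i$ be the number of $s$ with
$c_s>i$. These maps are order-preserving and inverse to each other.

In Proposition \ref{marked}, $F_n$ is the part of $J(1^n0^n)$ where $c\geq0$.
The path $1^n0^n$ is a block with $n-1$ empty pieces, so the last statement
follows from Lemma \ref{zigzag}.
\end{proof}

The isomorphism $F_n\simeq W(1,n)$ is due to Combe \cite{Com21}.

\section{Derived equivalences of intervals}

Fix a field $K$, and write $X\sim X'$ when the posets $X$ and $X'$ are derived
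equivalent over $K$. The notations for modules are those of \S\ref{appendix}.

\begin{theorem}\label{exchange}
For all order-preserving maps $f$ and $g$, one has $|f*g|\sim|g*f|$.
\end{theorem}

For $g=\one$, this is Ladkani's flip-flop \cite{Lad07b}. When both targets are
points, it is his theorem on ordinal sums of two posets \cite{Lad06}. The
proof exchanges the two corners of a triangular algebra, as in \cite{Lad07a}.
The new point is to use modules that are injective in one direction and
projective in the other, so that the result is again an incidence algebra.

\begin{proof}
The poset $X=|f*g|$ is the union of the lower ideal $L=A'\times B$ and the
upper ideal $U=A\times B'$. Let $F$ and $G$ be their maps to $A\times B$. The
extensions by zero $e_L$ and $e_U$ are fully faithful, and their images
generate $\deri(X)$. Since $e_L\pro_x=\pro_x$, one has
\begin{equation}\label{orth}
\Hom(e_LM,e_UN)=0\qquad\text{for all $M\in\deri(L)$ and $N\in\deri(U)$.}
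\end{equation}

Define $j:\deri(U)\to\deri(X)$ and $G_!:\deri(U)\to\deri(A\times B)$ on
complexes of projectives by $\pro_y\mapsto\pro_y$ and
$\pro_y\mapsto\pro_{G(y)}$. By the definition of the order on $X$, the
restriction of $j\pro_y$ to $L$ is the pull-back $F^*\pro_{G(y)}$. This gives
triangles
\[
e_LF^*G_!N\longrightarrow jN\longrightarrow e_UN\longrightarrow
\]
that are natural in $N$. All morphisms from $jN$ to shifts of $e_LM$ vanish,
because $e_LM$ is zero on $U$. Hence, naturally in $M$ and $N$,
\begin{equation}\label{glue}
\Hom(e_UN,e_LM[d+1])\simeq\Hom(F^*G_!N,M[d]).
\end{equation}

Take $M_{a',b}=\inj_{a'}\boxtimes\pro_b$ and
$N_{a,b'}=\inj_a\boxtimes\pro_{b'}$. These two families generate $\deri(L)$
and $\deri(U)$. Within each family there are no higher extensions, and the
morphisms form the incidence algebra of $L$ or of $U$. Resolving $\inj_a$ by
projectives shows that $F^*G_!N_{a,b'}=f^*\inj_a\boxtimes\pro_{g(b')}$. By the
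K\"unneth formula, the space \eqref{glue} is then zero for $d\neq0$, and for
$d=0$ it is
\[
\inj_a(f(a'))^*\otimes\pro_b(g(b')).
\]
This is $K$ if $a\leq f(a')$ and $g(b')\leq b$, and zero otherwise. These
identifications are natural in the four indices, so that the canonical
generators compose to canonical generators.

Together with \eqref{orth}, this shows that the sum of all $e_UN_{a,b'}$ and
all $e_LM_{a',b}[1]$ is a tilting complex, and that its endomorphism algebra
is the incidence algebra of $|g*f|$.
\end{proof}

The next lemma follows the argument used for ordinal sums in
\cite[Cor.~1.6]{Lad07b}.

\begin{lemma}\label{middle}
One has $|f*\one*g|\sim|g*\one*f|$.
\end{lemma}
\begin{proof}
Keep the notations above and put $P=A\times B$. The poset $|f*\one*g|$ has
three parts $L$, $P$ and $U$. Let $\tilde F$ be the map $F$, seen with values
in the subposet $P\sqcup U$. Then
$|f*\one*g|=|\tilde F*\one|\sim|\one*\tilde F|$. In the last poset, $L$ and
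$U$ are incomparable, and an element of $P$ is below an element of $L$ or $U$
exactly when it is below its image in $P$. This description is symmetric in
$f$ and $g$.
\end{proof}

\begin{theorem}\label{cyclic}
Let $w$ and $w'$ be Dyck paths with the same number of blocks, whose sequences
of pieces differ by a cyclic permutation. Then $J(w)$ and $J(w')$ are derived
equivalent over every field.
\end{theorem}
\begin{proof}
By Theorem \ref{exchange}, the factors of a product can be permuted cyclically
without changing the derived category of its source. Lemma \ref{middle} then
gives
\[
|\one*f*g|\sim|g*\one*f|\sim|f*\one*g|,
\]
so that a factor $\one$ can be moved past any other factor. If $w$ has
$p\geq1$ blocks and pieces $v_1,\dots,v_s$, Proposition \ref{product} yields
\[
J(w)\sim|\one^{*(p+2)}*g_{v_1}*\cdots*g_{v_s}|,
\]
and the same moves permute the $g_{v_i}$ cyclically.
\end{proof}

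This covers the three test cases of \cite[\S8]{Cha20}, including the two left
undecided there: $J(11011000)\sim J(11101000)$ and
$J(10111000)\sim J(11001100)$.

\section{Particles on a circle}\label{particles}

Let $X=P\langle P_1,\dots,P_\ell\rangle_m$, and assume that $P_\ell=P$. We
compute its Coxeter polynomial $\chi_X(x)=\det(1+x\theta_X)$, where $\theta_X$
is the operator $\dn z\mapsto\up z$ of \S\ref{appendix}.

\subsection{A determinant formula}

The \emph{sites} are the elements of $\ZZ/(\ell+m)$, represented by
$1-m,\dots,\ell$. A site $j$ is \emph{open} for $u\in P$ if $j\leq0$ or
$u\in P_j$, and \emph{closed} otherwise. It is \emph{permanent} if it is open
for all $u$.

Let $E$ be the $\QQ$-vector space with basis $(\eps_j)$ indexed by the sites.
Let $\rho_u$ send $\eps_j$ to $\eps_{j'}$, where $j'$ is the first site open
for $u$ in the cyclic sequence $j-1,j-2,\dots$. Let $p_u$ be the coordinate
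projector of $\QQ^P$ at $u$. For $k\geq0$, define
\[
T_k=\sum_{u\in P}p_u\theta_P\otimes\Lambda^k\rho_u
\qquad\text{acting on }\QQ^P\otimes\Lambda^kE.
\]
In particular $T_0=\theta_P$.

\begin{theorem}\label{determinant}
One has
$\displaystyle\chi_X\bigl((-1)^{m+1}x\bigr)
=\prod_{k=0}^m\det(1-xT_k)^{(-1)^{m-k}}$.
\end{theorem}
\begin{proof}
(A) Let $Y$ be the poset of weakly increasing sequences in $[\ell]^m$. Let
$\cl_u:Y\to Y$ round each entry up to a site open for $u$, and define
$\cl:P\times Y\to X$ by $\cl(u,c)=(u,\cl_u(c))$. The $P_j$ are lower ideals,
so for $z\in X$ one has $y\leq z$ if and only if $\cl(y)\leq z$. The pull-back
$\cl^*$ therefore sends $\dn z$ to $\dn z$. The restriction $\res$ to $X$
sends $\up z$ to $\up z$. Hence
\begin{equation}\label{compress}
\theta_X=\res\circ(\theta_P\otimes\theta_Y)\circ\cl^*.
\end{equation}
Since $\cl^*\circ\res=\sum_up_u\otimes\cl_u^*$, the operator $\theta_X$ has
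the same non-zero eigenvalues, with multiplicities, as
$\sum_up_u\theta_P\otimes\cl_u^*\theta_Y$.

(B) Let $E_0\subset E$ be the subspace where the sum of coordinates is zero.
Define
\[
\Psi:\QQ^Y\to\Lambda^mE_0,\qquad
\dn c\mapsto\bigwedge_{i=1}^m(\eps_{c_i}-\eps_{1-i}).
\]
Give $\QQ^Y$ the non-degenerate form $\langle\dn c,\dn d\rangle=[c\leq d]$.
Give $E$ the form $\langle\eps_i,\eps_j\rangle=[i\leq j]$, using the chosen
representatives, and extend it to $\Lambda^mE$ by determinants. Then
\[
\langle\Psi(\dn c),\Psi(\dn d)\rangle
=\det\bigl([c_i\leq d_j]-[i<j]\bigr)_{i,j}.
\]
If $c\leq d$, this matrix is lower unitriangular. If $c_s>d_s$ for some $s$,
its entries vanish for $i\geq s\geq j$, so it is singular. Thus $\Psi$
preserves the forms and is injective. It is bijective, as both spaces have
dimension $\binom{\ell+m-1}{m}$.

Let $\rho$ be the rotation $\eps_j\mapsto\eps_{j-1}$. The number
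$\langle\eps_i,\rho\eps_j\rangle+\langle\eps_j,\eps_i\rangle$ does not depend
on $i$, so $\langle a,-\rho b\rangle=\langle b,a\rangle$ on $E_0$. The
operator $\theta_Y$ is characterised by
$\langle a,\theta_Yb\rangle=\langle b,a\rangle$. Therefore $\Psi$ turns
$\theta_Y$ into $(-1)^m\Lambda^m\rho$.

Let $\lfloor j\rfloor$ be the largest site at most $j$ that is open for $u$.
Then $\cl_u^*(\dn c)$ is zero if $\lfloor c_1\rfloor=0$, and is
$\dn(\lfloor c_1\rfloor,\dots,\lfloor c_m\rfloor)$ otherwise. So $\Psi$ turns
$\cl_u^*$ into the exterior power of $\eps_j\mapsto\eps_{\lfloor j\rfloor}$,
and turns $\cl_u^*\theta_Y$ into $(-1)^m\Lambda^m\rho_u$.

(C) By (A) and (B), the left hand side of the theorem is the determinant of
$1-xT_m$ on $\QQ^P\otimes\Lambda^mE_0$. Contraction with the sum of
coordinates gives exact sequences
\[
0\to\Lambda^kE_0\to\Lambda^kE\to\Lambda^{k-1}E_0\to0
\]
that are compatible with every $\rho_u$. The formula follows.
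\end{proof}

When $P$ is a point, step (B) gives back Y\i ld\i r\i m's periodicity theorem
\cite{Yil19}. In that case the exterior power reflects Gottesman's derived
equivalence between $Y$ and a higher Auslander algebra \cite{Got24}.

\subsection{Motions and their weights}

Let $k\geq1$. A \emph{motion} of $k$ particles is a sequence $(S_t)_{t\in\ZZ}$
of $k$-element sets of sites with the following property: moving each
$j\in S_{t-1}$ to the first element $j'$ of $S_t$ among $j-1,j-2,\dots$ is a
bijection $S_{t-1}\to S_t$. We say that this particle \emph{tests} the sites
$j-1,\dots,j'$ at time $t$. It finds $j'$ open and the others closed. Distinct
particles test disjoint arcs, so they keep their cyclic order.

The map $\rho_u$ sends $S_{t-1}$ onto $S_t$ exactly when $u$ agrees with all
tests at time $t$. Let $\Pi_t$ be the sum of the $p_u$ over these $u$.
Expanding the trace gives
\begin{equation}\label{trace}
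\tr T_k^N=\sum_{N\text{-periodic motions}}
\operatorname{sgn}\cdot\tr(\Pi_N\theta_P\cdots\Pi_1\theta_P),
\end{equation}
where $\operatorname{sgn}$ is the sign of the permutation of the particles
after $N$ steps. The last trace is the \emph{weight} of the motion.

From now on, suppose that $P$ is a product of chains $[q-1]$, for various
$q\geq3$. Suppose that each chain governs a \emph{group} of $q-2$ consecutive
sites, with ideals $[1],\dots,[q-2]$, and that the other sites are permanent.
This is the situation of Lemma \ref{zigzag} and Proposition \ref{wordmodel}.

In a motion of non-zero weight, a particle stops at every permanent site. It
meets the ideals of a group in decreasing order, so after finding one closed
it skips the rest of the group. During a \emph{visit} to the group, it
therefore stops at the first $\kappa$ sites that it meets, for some
\emph{delay} $\kappa\in\{0,\dots,q-2\}$. The visit \emph{starts} when the
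first site is tested. We only consider such motions. Their weight is a product
of one trace for each chain.

\begin{lemma}\label{local}
Suppose that $k=1$ or $q=3$. The trace for a chain $[q-1]$ is $(-1)^N$ times
the product, over the visits to its group in one period, of
\[
\omega_q(\kappa,\kappa';h)=[h+\kappa'-\kappa\equiv0]-[h+\kappa'+1\equiv0].
\]
Here $\kappa$ is the delay of the visit, the next visit starts $h$ steps later
and has delay $\kappa'$, and the congruences are modulo $q$.
\end{lemma}
\begin{proof}
Identify $\QQ^{[q-1]}$ with the vectors of sum zero in the span of
$(\delta_j)_{j\in\ZZ/q}$, by $\dn j=\delta_j-\delta_0$. Then $\tau=-\theta$ is
induced by $\delta_j\mapsto\delta_{j-1}$. The coordinate projector $R_i$ on
the ideal $[i]$ is induced by $\delta_j\mapsto\delta_{\min(i,j)}$ for
$0\leq j<q$, and $R_0=0$. With $\tau$ in place of $\theta$, a visit of delay
$\kappa$ acts by
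\[
A_\kappa=(1-R_{q-2-\kappa})\,(\tau R_{q-1-\kappa})\cdots(\tau R_{q-2}).
\]
By induction on $\kappa$, the product of the $\kappa$ factors $\tau R_i$ sends
$\delta_{\kappa-1}$ to $\delta_{q-1}$, sends $\delta_j$ to $\delta_{j-\kappa}$
for $\kappa\leq j\leq q-2$, and sends the other $\delta_j$ to
$\delta_{q-2-\kappa}$. So $A_\kappa$ has rank one. It sends a vector to its
coefficient on $\delta_{\kappa-1}$ times $\delta_{-1}-\delta_{-2-\kappa}$.

By hypothesis the visits do not overlap, and between this visit and the next
one applies $\tau^{h-\kappa}$. This gives
$\delta_{\kappa-h-1}-\delta_{-h-2}$, whose coefficient on $\delta_{\kappa'-1}$
is $\omega_q(\kappa,\kappa';h)$. The trace of the product of these rank one
operators is the product of these coefficients.
\end{proof}

\section{The cyclic order matters}

\begin{proposition}\label{runs}
Let $w$ have $p\geq1$ blocks and pieces $(10)^{q_1-3},\dots,(10)^{q_s-3}$. Put
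$b=p+3$ and $N=2b+2$. Suppose that each $q_i$ divides either $b+1$ (type
$\alpha$) or $b+2$ (type $\beta$). Let $R$ be the number of $i\in\ZZ/s$ such
that $q_i$ has type $\alpha$ and $q_{i+1}$ has type $\beta$. Then
\[
\tr\theta_{J(w)}^N=C-NR,
\]
where $C$ depends only on $p$ and on the multiset of pieces.
\end{proposition}
\begin{proof}
By Theorem \ref{cyclic}, one can assume that all pieces lie in the last block.
The circle of \S\ref{particles}, with $m=1$, then consists of $b$ consecutive
permanent sites and $s$ groups. As $N$ is even, Theorem \ref{determinant}
gives $\tr\theta_{J(w)}^N=\tr T_1^N-\tr\theta_P^N$, and the signs in Lemma
\ref{local} disappear. The term $\tr\theta_P^N$ does not depend on the order
of the pieces.

A turn around the circle lasts $b$ steps plus the sum of the delays. Since
$3b>N$, the particle makes one or two turns in $N$ steps. Motions with one
turn contribute $N\sum\prod_i\omega_{q_i}(\kappa_i,\kappa_i;N)$, summed over
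the delays with total $N-b$. This does not depend on the order.

Motions with two turns contribute $N/2$ times the sum of the weights over all
ways to give delays, with total $2$, to the $2s$ visits. The two visits to a
group cut the period into durations $\{b+1,b+1\}$ or $\{b,b+2\}$. Call a group
\emph{idle} if both its delays are zero. Lemma \ref{local} gives the following
contributions, using $b\equiv-1$ in type $\alpha$, $b\equiv-2$ in type
$\beta$, and $q\geq3$:
\[
\begin{array}{l|cc}
&\alpha&\beta\\ \hline
\omega_q(0,0;b+1)^2&1&1\\
\omega_q(0,0;b)\,\omega_q(0,0;b+2)&0&0\\
\omega_q(1,0;b+2)\,\omega_q(0,1;b)&1&0\\
\omega_q(1,0;b+1)\,\omega_q(0,1;b+1)&0&-1
\end{array}
\]

If only one group is not idle, its two delays determine all the durations.
These terms do not depend on the order.

Otherwise there are two visits of delay $1$, to distinct groups. Name these
groups $i$ and $j$ so that the delayed visit to $j$ comes less than one turn
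after the delayed visit to $i$. Then $i$ contributes the third row of the
table and $j$ the fourth. The idle groups met on the way from $i$ to $j$
contribute the first row, and those met from $j$ to $i$ the second. The weight
is therefore $-1$ if $i$ has type $\alpha$, $j$ has type $\beta$, and $i$ is
the next group met after $j$. It is zero in all other cases.

The groups are met in decreasing order, so there are $R$ such pairs $(i,j)$.
Each occurs twice, according to the turn in which $i$ is delayed. Their total
contribution is $(N/2)(-2R)$.
\end{proof}

\begin{theorem}\label{sharp}
The following statements hold over every field.
\begin{enumerate}[label=(\roman*)]
\item Let $A=1100$ and $B=110100$. The lattices $J(AABB)$ and $J(ABAB)$, with
$324$ elements, are not derived equivalent.
\item For $a\geq1$, the lattices $J(w)$, where $w$ is a block with $a$ empty
pieces and $a$ pieces $1010$, lie in at least $a$ derived equivalence classes.
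\item Let $q_1,\dots,q_s\geq3$ be pairwise coprime. Let $w$ and $w'$ be blocks
whose pieces are the paths $(10)^{q_i-3}$, in two orders. Suppose that
$J((10)^ew)$ and $J((10)^ew')$ have the same Coxeter polynomial for all
$e\geq0$. Then the two orders differ by a rotation, possibly followed by
reversal.
\end{enumerate}
\end{theorem}
\begin{proof}
The Coxeter polynomial is a derived invariant, and it determines the traces of
the powers of $\theta$.

(i) One has $A=\level(\varnothing)$, $B=\level(10)$ and $b=7$. So $q=4$ has
type $\alpha$ and $q=3$ has type $\beta$. The two values of $R$ are $1$ and
$2$. By Proposition \ref{product}, the cardinality is
$6\cdot36+2\cdot18+2\cdot36=324$.

(ii) Here $b=4$, so $q=5$ has type $\alpha$ and $q=3$ has type $\beta$. The
number $R$ takes every value from $1$ to $a$.

(iii) Otherwise, some two pieces are cyclically adjacent in $w$ and not in
$w'$. By the Chinese remainder theorem, choose $b=e+4$ so that these two have
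type $\alpha$ and all others have type $\beta$. Then $R=1$ for $(10)^ew$ and
$R=2$ for $(10)^ew'$, a contradiction.
\end{proof}

Two special cases of Conjecture 8.1 are singled out in \cite{Cha20}: permuting
the blocks, and permuting the pieces of one block. They are disproved by (i)
and (ii).

\section{The Hochschild and word lattices}

Fix $m,n\geq1$ and put $r=n-1$. In this section, all congruences are modulo
$3$, and $|y|$ is the number of letters $1$ in a binary word $y$.

For $k\geq1$, let $\Omega_k$ be the finite set of pairs $(\eta,y)$ such that
\begin{itemize}
\item $\eta=(\eta_1,\dots,\eta_k)$ is a sequence of positive integers
congruent to $0$ or $2$,
\item $y$ is a binary word of length $r+\#\{i\mid\eta_i\equiv2\}$,
\item $\eta_1+\dots+\eta_k=m+2+|y|$.
\end{itemize}
Let $\pi$ be the permutation of $\Omega_k$ that moves $\eta_1$ to the end of
$\eta$ and, if $\eta_1\equiv2$, also moves the first letter $y_1$ to the end
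of $y$. Attach to $(\eta,y)$ the monomial
\[
\mu(\eta,y)=
\begin{cases}
(-1)^{k-1}x^{\eta_1}&\text{if }\eta_1\equiv0,\\
(-1)^{k-1+r}x^{\eta_1-y_1}&\text{if }\eta_1\equiv2.
\end{cases}
\]
With $O$ running over the orbits of $\pi$, define
\[
Z_k=\prod_O\Bigl(1-\prod_{\sigma\in O}\mu(\sigma)\Bigr),\qquad
Z_0=(1-x^3)^{(2^r-(-1)^r)/3}\,(1-x)^{(-1)^r}.
\]

\begin{theorem}\label{words}
The Coxeter polynomial of $W(m,n)$ is given by
\[
\chi_{W(m,n)}\bigl((-1)^{m+n}x\bigr)=\prod_{k=0}^mZ_k^{(-1)^{m-k}}.
\]
In particular, it is a product of cyclotomic polynomials.
\end{theorem}
\begin{proof}
By Proposition \ref{wordmodel} and Theorem \ref{determinant}, it is enough to
show that $\det(1-x\tilde T_k)=Z_k$ for $\tilde T_k=(-1)^rT_k$. The operator
$\tilde T_0=\tau^{\otimes r}$ has cube $1$ and trace $(-1)^r$, which gives the
case $k=0$. Let $k\geq1$. For $\tilde T_k$, the weight of a motion in
\eqref{trace} is just the product of the numbers $\omega_3$.

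(A) The circle consists of $r$ groups of one site, followed by $b=m+2$
permanent sites. Number the groups in the order in which they are met. Number
the successive passages of particles through this stretch by $p\in\ZZ$, so
that passages $p$ and $p+k$ are made by the same particle. Let
$\kappa_p(i)\in\{0,1\}$ be the delay of passage $p$ at group $i$, and $t_p(i)$
the start of this visit. Let $t_p(r+1)$ be the time of arrival at the first
permanent site. Then
\begin{equation}\label{times}
t_p(i+1)=t_p(i)+\kappa_p(i),\qquad t_{p+k}(1)=t_p(r+1)+b.
\end{equation}
Conversely, such data define a motion exactly when all the gaps
$h_p(i)=t_{p+1}(i)-t_p(i)$ are positive. The gap between two consecutive
particles evolves by
\[
h_p(i+1)=h_p(i)+\kappa_{p+1}(i)-\kappa_p(i),\qquad h_{p+k}(1)=h_p(r+1).
\]
The corresponding factor of the weight is
\[
[h_p(i+1)\equiv0]-[h_p(i)+\kappa_{p+1}(i)\equiv2].
\]

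(B) Consider a periodic motion of non-zero weight. If $h_p(i)\equiv0$, the
second bracket vanishes, so $h_p(i+1)\equiv0$. Thus a gap that becomes
divisible by $3$ remains so. By periodicity, each gap is either always or
never divisible by $3$.

In the first case $\kappa_{p+1}=\kappa_p$, the gap is a constant $\eta_p$, and
the $r$ factors are equal to $1$.

In the second case the $r$ factors are equal to $-1$, and
$h_p(i)+\kappa_{p+1}(i)\equiv2$ for all $i$. Write $h_p(1)=\eta_p-\gamma_p$
with $\eta_p\equiv2$ and $\gamma_p\in\{0,1\}$. Induction on $i$ gives
$h_p(i+1)=\eta_p-\kappa_p(i)$ and
\begin{equation}\label{shift}
\bigl(\kappa_{p+1}(1),\dots,\kappa_{p+1}(r),\gamma_{p+k}\bigr)
=\bigl(\gamma_p,\kappa_p(1),\dots,\kappa_p(r)\bigr).
\end{equation}
In both cases $\eta_{p+k}=\eta_p$.

(C) Let $\sigma_p=((\eta_p,\dots,\eta_{p+k-1}),y)$, where $y$ is the word
$\kappa_p(r)\cdots\kappa_p(1)$ followed by those of
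$\gamma_p,\dots,\gamma_{p+k-1}$ that are defined. The relation
$t_{p+k}(1)-t_p(1)=b+\sum_i\kappa_p(i)$ says precisely that
$\sigma_p\in\Omega_k$. By (B), one has $\sigma_{p+1}=\pi(\sigma_p)$.

Conversely, an element $\sigma_0\in\Omega_k$ and a time $t_0(1)$ determine all
the $\sigma_p$, hence data satisfying \eqref{times} and the rules of (B). The
gaps are at least $\eta_p-1\geq1$, so this is a periodic motion of non-zero
weight. Such motions, up to translation in time, are therefore in bijection
with the orbits of $\pi$.

The motion attached to an orbit $O$ has least period $d_O$ equal to the sum of
the $h_p(1)$ along $O$, and it has $d_O$ translates. In one period, the
particles are permuted by the $\#O$-th power of a $k$-cycle. When
$\eta_1\equiv2$, the gap $h_p(1)$ is $\eta_1-y_{r+1}$. Along $O$, the word $y$
is rotated by a multiple of its period, so replacing $y_{r+1}$ by $y_1$ does
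not change the sum. Hence $\prod_{\sigma\in O}\mu(\sigma)=\epsilon_Ox^{d_O}$,
where $\epsilon_O=\pm1$ is the sign times the weight for one period.
Formula \eqref{trace} becomes
\[
\tr\tilde T_k^N=\sum_{O\,:\,d_O\mid N}d_O\,\epsilon_O^{N/d_O},
\]
which means that $\det(1-x\tilde T_k)=Z_k$.

All zeros and poles of the $Z_k$ are roots of unity, and the last statement
follows.
\end{proof}

Taking $m=1$ and $\eta_1=3+j$ gives the following formula.

\begin{corollary}\label{hochschild}
The Coxeter polynomial of the Hochschild lattice $F_n$ satisfies
\[
\chi_{F_n}\bigl((-1)^{n-1}x\bigr)=\frac1{Z_0}
\prod_{j\equiv0}\bigl(1-x^{3+j}\bigr)^{\binom{n-1}{j}}
\prod_{y}\Bigl(1-(-1)^{(n-1)d}\,x^{d(3n+(n-1)j)/n}\Bigr).
\]
In the last product, $y$ runs over the binary words of length $n$ up to
rotation such that $j=|y|\equiv2$, and $d$ is the number of distinct rotations
of $y$.
\end{corollary}

This proves Conjecture 3.9 in the appendix of \cite{Com21}, and determines the
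exponents that are the subject of Conjecture 3.10 there. For $n=5$, the
necklaces are $11000$, $10100$ and $11111$, and one finds
\[
\frac{(1-x^3)(1-x^6)^4(1-x^{23})^2(1-x^7)}{(1-x^3)^5(1-x)}
=\Phi_1^2\Phi_2^4\Phi_6^4\Phi_7\Phi_{23}^2,
\]
where the $\Phi_d$ are the cyclotomic polynomials. This is the value computed
in \cite[\S9]{Cha20}.

\section{Miscellany}

\subsection{No Calabi--Yau dimension}

The category $\deri(X)$ is \emph{fractionally Calabi--Yau} if some positive
power of its Serre functor $\nu$ is a shift. This forces the roots of $\chi_X$
to be roots of unity.

\begin{proposition}
For $n\geq7$, the category $\deri(F_n)$ is not fractionally Calabi--Yau.
\end{proposition}
\begin{proof}
Put $r=n-1$, $P=[2]^r$ and $Y=[r+2]$. The argument for \eqref{compress},
applied to complexes of projectives, gives
$\nu_{F_n}=\res\circ\,\nu_{P\times Y}\circ\cl^*$. For a pair of sites
$S=\{i<j\}$, let $V_S$ be the module $\pro_j/\pro_i$ over $Y$, with
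$\pro_0=0$. Then $\nu V_S=V_{S-1}$ if $0\in S$, and $\nu V_S=V_{S-1}[1]$
otherwise. On the chain with two elements, $\nu^3$ is the shift by one.

Let $a\in\{3,6\}$, and choose $u\in P$ with exactly $a+3$ open sites. Let two
particles run on these sites, three steps apart, with positions $S_t$. The
times at which a given site is tested are all congruent modulo $3$. One can
therefore choose an external product $M$ of $r$ indecomposable objects such
that, whenever the site governed by the $i$-th factor is tested at time $t$,
the $i$-th factor of $\nu^tM$ is a shift of the simple module at $u_i$.

Let $O_t$ be the restriction of $\nu^tM\boxtimes V_{S_t}$ to $F_n$. The sites
of $S_t$ are open on the support of $\nu^tM$. Hence $O_t\neq0$ and
$\cl^*O_t=\nu^tM\boxtimes V_{S_t}$. The sites skipped at time $t$ are closed
on this support, so replacing $S_t$ by $S_{t-1}-1$ does not change $O_t$. It
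follows that $\nu O_{t-1}$ is $O_t$ if $0\in S_{t-1}$, and $O_t[1]$ otherwise.
The first case occurs twice in $a+3$ steps, so that
\[
\nu^{a+3}O_0\simeq O_0\bigl[r(a+3)/3+a+1\bigr].
\]
If $\nu^N$ were the shift by $d$, then $d/N$ would equal $r/3+(a+1)/(a+3)$ for
both values of $a$, which is impossible.
\end{proof}

\subsection{Remaining questions}

Consider the permutations of $s$ positions that preserve the derived category
of $J(w)$ for every path $w$ with $s$ pieces. By Theorems \ref{cyclic} and
\ref{sharp}, they form a group that contains the cyclic group and is contained
in the dihedral group. We have not decided whether it contains the reversal
when $s\geq3$. Nor do we classify the lattices $J(w)$ completely: particular
pieces may allow further equivalences.

\section{About modules over posets}\label{appendix}

A module over a poset $X$ is here a contravariant functor from $X$ to
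finite-dimensional $K$-vector spaces, and $\deri(X)$ is the bounded derived
category. By duality, covariant functors give the same notion of derived
equivalence. See \cite{Hap88,Lad06} for the following facts.

Let $\pro_z$ and $\inj_z$ be the modules equal to $K$ on $\{y\leq z\}$ and on
$\{y\geq z\}$ respectively, with identity maps, and zero elsewhere. They are
the indecomposable projective and injective modules, with
$\Hom(\pro_z,M)=M(z)$ and $\Hom(M,\inj_z)=M(z)^*$. Each family generates
$\deri(X)$. Extension by zero from a lower ideal preserves projectives, and
from an upper ideal it preserves injectives. Both are therefore fully faithful
on derived categories. Morphisms between external products $M\boxtimes N$ over
a product of posets are given by the K\"unneth formula.

An object $T$ is a \emph{tilting complex} if its summands generate $\deri(X)$
and $\Hom(T,T[d])=0$ for $d\neq0$. By Rickard's theorem \cite{Ric89},
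$\deri(X)$ is then equivalent to the bounded derived category of
$\operatorname{End}(T)$.

The Serre functor $\nu$ is the derived Nakayama functor, which sends $\pro_z$
to $\inj_z$. It commutes with external products. The rational Grothendieck
group is the space $\QQ^X$ of functions on $X$. The classes of $\pro_z$ and
$\inj_z$ are the indicator functions $\dn z$ and $\up z$ of their supports,
and $\nu$ induces the operator $\theta_X:\dn z\mapsto\up z$. The Coxeter
transformation is $-\theta_X$. Its characteristic polynomial is palindromic,
hence equal to $\chi_X(x)=\det(1+x\theta_X)$. It is a derived invariant.

\begin{thebibliography}{Lad07b}

\bibitem[Cha20]{Cha20}
F.~Chapoton. Some properties of a new partial order on Dyck paths.
\emph{Algebr. Comb.}, 3(2):433--463, 2020. arXiv:1809.10981.

\bibitem[Cha23]{Cha23}
F.~Chapoton. Posets and fractional Calabi-Yau categories. arXiv:2303.11656.

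\bibitem[Com21]{Com21}
C.~Combe. A geometric and combinatorial exploration of Hochschild lattices,
with an appendix by F.~Chapoton. \emph{Electron. J. Combin.}, 28(2):P2.38,
2021. Numbering as in arXiv:2007.00048.

\bibitem[Got24]{Got24}
T.~Gottesman. Fractionally Calabi-Yau lattices that tilt to higher Auslander
algebras of type A. arXiv preprint, 2024.

\bibitem[Hap88]{Hap88}
D.~Happel. \emph{Triangulated categories in the representation theory of
finite dimensional algebras}. Cambridge University Press, 1988.

\bibitem[Kle26]{Kle26}
M.~Kleinau. Cambrian lattices are fractionally Calabi-Yau via 2-cluster
combinatorics. arXiv:2603.23354.

\bibitem[Lad06]{Lad06}
S.~Ladkani. On derived equivalences of categories of sheaves over finite
posets. arXiv:math/0610685.

\bibitem[Lad07a]{Lad07a}
S.~Ladkani. Derived equivalences of triangular matrix rings arising from
extensions of tilting modules. arXiv:math/0702060.

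\bibitem[Lad07b]{Lad07b}
S.~Ladkani. Universal derived equivalences of posets. arXiv:0705.0946.

\bibitem[M\"uh23]{Muh23}
H.~M\"uhle. Combinatorics of $(m,n)$-word lattices. arXiv:2312.01539.

\bibitem[PP23]{PP23}
V.~Pilaud and D.~Poliakova. Hochschild polytopes. arXiv:2307.05940.

\bibitem[Ric89]{Ric89}
J.~Rickard. Morita theory for derived categories.
\emph{J. London Math. Soc. (2)}, 39:436--456, 1989.

\bibitem[Rog21]{Rog21}
B.~Rognerud. The bounded derived categories of the Tamari lattices are
fractionally Calabi-Yau. \emph{Adv. Math.}, 389, 2021.

\bibitem[Y\i l19]{Yil19}
E.~Y\i ld\i r\i m. The Coxeter transformation on cominuscule posets.
\emph{Algebr. Represent. Theory}, 22, 2019.

\end{thebibliography}

\end{document}
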